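\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}
\title{\bf A Short Construction of Conservative Solutions to Asymptotic Variational Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan, Zhang and Zheng proved that the equation $(u_t+f(u)_x)_x=f''(u)u_x^2/2$, with $f''$ Lipschitz, generates a continuous semigroup of conservative solutions on the half line. We give a simpler proof. The three measures $dx$, $u_x\,dx$ and the energy are written as images of densities $p^2$, $pq$ and $q^2$. Then $q$ is constant in time, and $p$ solves one globally Lipschitz differential equation in $L^2$, with no constraint to propagate. All data of finite energy are treated at once, and a single estimate gives both continuous dependence and the semigroup property. An independent last section shows that conservative solutions are unique, with no sign condition on $f''$.
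\end{abstract}

\section{Introduction}

Orientation waves in a nematic liquid crystal are modeled by the variational wave equation $\psi_{tt}-c(\psi)(c(\psi)\psi_x)_x=0$. For weakly nonlinear waves moving in one direction, Hunter and Saxton \cite{HS} derived asymptotic equations whose integrated form is
\begin{equation}\label{eq}
u_t+f(u)_x=\frac12\int_0^x f''(u)\,u_x^2\,dx ,
\end{equation}
with $f(u)=u^2/2$ or $u^3/3$. Global weak solutions for the quadratic flux go back to \cite{HZ} and \cite{ZZ}. As in Bressan, Zhang and Zheng \cite{BZZ}, we pose (\ref{eq}) for $t,x\in\R_+=[0,\infty)$, with
\begin{equation}\label{data}
u(0,x)=\bar u(x),\qquad u(t,0)=0,
\end{equation}
and we allow any flux $f\in C^2(\R)$ such that
\begin{equation}\label{flux}
f'(0)\ge0,\qquad |f''(v)-f''(w)|\le L|v-w|\quad\hbox{for all } v,w\in\R .
\end{equation}

\begin{Def}\label{sol}
A {\bf solution} of (\ref{eq})--(\ref{data}) is a locally H\"older continuous function $u$ on $\R_+\times\R_+$ with the following properties. It satisfies (\ref{data}) pointwise, and $u_x(t,\cdot)\in L^2_{loc}(\R_+)$ for every $t$. For every $M>0$ the map $t\mapsto u(t,\cdot)\in L^2([0,M])$ is absolutely continuous on bounded intervals, and (\ref{eq}) holds in $L^2([0,M])$ for a.e.\ $t$.
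\end{Def}

The energy $u_x^2\,dx$ can concentrate in finite time, so it has to be recorded as part of the state. Let $\D$ be the set of pairs $(u,\mu)$ in which $u$ is continuous on $\R_+$ with $u(0)=0$ and $u_x\in L^2$, and $\mu$ is a finite nonnegative measure on $\R_+$ with Lebesgue decomposition
$$\mu=u_x^2\,dx+\mu^s .$$
We extend $u$ and $\mu$ by zero to $x<0$. Conservation of energy means that
\begin{equation}\label{transport}
\int\phi(t,\cdot)\,d\mu_{(t)}\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big[\phi_t+f'(u)\phi_x\big]\,d\mu_{(t)}\,dt
\end{equation}
for all $0\le t_1<t_2$ and $\phi\in C^1_c(\R^2)$.

The main theorem of \cite{BZZ}, Theorem 3.1 there, provides a continuous semigroup of such solutions on $\D$. Its proof labels the characteristics $y$ by the cumulative energy $\xi$, in which $y$ may be discontinuous. One shows that $U=u(y)$ is absolutely continuous, relates the identity $y_\xi=U_\xi^2$ to the decomposition of $\mu$, and propagates this identity in time. This is done first for absolutely continuous $y$, and then the singular part of $y$ is restored. Data without compact support are left to an approximation argument.

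For the quadratic flux, Bressan, Holden and Raynaud \cite{BHR}, adapting \cite{HR}, use position plus energy as the label. They solve a system for $y$, $U$ and the cumulative energy $H$. They must propagate the conditions $y_\xi H_\xi=U_\xi^2$ and $y_\xi+H_\xi\ge {\rm const}>0$, and factor out a group of relabelings. Gao, Liu and Wong \cite{GLW} use the same label with explicit formulas that are special to this flux. For general $f$ and data without concentrated energy, Chen and Shen \cite{CS} obtain solutions from a semilinear system for $u$, the angle $2\arctan u_x$ and a density.

Our results are the following.

\step{1.} We reprove the theorem of \cite{BZZ} for all data in $\D$ (Theorem \ref{main}). The only equation to be solved is
$$p_t=\frac12\,f''\Big(\int_0^\alpha pq\,d\alpha'\Big)\,q ,$$
with $q\in L^2$ fixed. Here $y_\alpha=p^2$, $U_\alpha=pq$ and $H_\alpha=q^2$, so the monotonicity of $y$ and the relation between the three derivatives hold by definition. We need no lower bound on a Jacobian, no quotient space, no distinction between regular and general data, and no approximation. The semigroup property follows from the proof of continuous dependence, applied to a constant sequence.

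\step{2.} Every solution with properties (i)--(ii) of that theorem is a trajectory of the semigroup (Theorem \ref{unique}). This was proved in \cite[Section 4]{BZZ} under additional hypotheses, and conjectured there in general. It is not used in the proof of Theorem \ref{main}.

\medskip
Several ingredients are borrowed. Lenells \cite{Le} used a square root of $y_\alpha$ to continue solutions of the Hunter--Saxton equation; see also \cite{BBM}, and \cite{Lee} for the Camassa--Holm equation. The angle and density in \cite{CS} amount to polar coordinates for $(p,q)$. The label in Lemma \ref{L2} and the argument by isolated zeros in Step 2 are those of \cite{HR,BHR}. The closed equation for $U$ in (\ref{lag}) is the central observation of \cite{BZZ}. Our contribution is to use unconstrained pairs $(p,q)$ as coordinates on all of $\D$, singular measures included, and to derive the whole theorem from them.

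Section 2 describes these coordinates, Section 3 proves the main theorem, and Section 4 treats uniqueness.

\section{Square-root coordinates}

We write $y_\#\sigma$ for the image of a measure $\sigma$ under a map $y$. Thus $y_\#(g(y)\,\sigma)=g\;y_\#\sigma$ for Borel functions $g$. Measures are compared by the distance
$$d(\mu,\tilde\mu)\doteq\sup\Big\{\Big|\int\varphi\,d\mu-\int\varphi\,d\tilde\mu\Big|\ ;\ \ |\varphi|\le1,\ \ {\rm Lip}\,\varphi\le1\Big\}.$$
By mollification, smooth $\varphi$ give the same supremum.

\begin{Def}
A {\bf lift} is a triple $(c,p,q)$, where $c\ge0$ and $p\in L^2_{loc}(\R)$, $q\in L^2(\R)$ are Borel functions with $(p,q)=(1,0)$ on $(-\infty,0)$ and $\int_0^\infty p^2=\infty$. We set
\begin{equation}\label{yUH}
y(\alpha)\doteq c+\int_0^\alpha p^2,\qquad U(\alpha)\doteq\int_0^\alpha pq,\qquad H(\alpha)\doteq\int_0^\alpha q^2 .
\end{equation}
The lift is {\bf normalized} if $y(\alpha)+H(\alpha)\equiv\alpha$. It {\bf represents} $(u,\mu)\in\D$ if
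\begin{equation}\label{push}
y_\#(p^2\,d\alpha)=dx,\qquad y_\#(pq\,d\alpha)=u_x\,dx,\qquad y_\#(q^2\,d\alpha)=\mu .
\end{equation}
\end{Def}

The map $y:\R\to\R$ is continuous, nondecreasing and onto. The first identity in (\ref{push}) is automatic, because the preimage of $[x_1,x_2]$ is an interval $[\alpha_1,\alpha_2]$ with $y(\alpha_i)=x_i$. Notice that $p$ may change sign, and that $p$ and $q$ may vanish together.

\begin{Lemma}\label{L1}
Every lift represents exactly one $(u,\mu)\in\D$. Moreover,
\begin{equation}\label{sing}
u(y(\alpha))=U(\alpha),\qquad \mu^s=y_\#\big(q^2\,{\bf 1}_{\{p=0\}}\,d\alpha\big).
\end{equation}
\end{Lemma}

\pf The function $a(x)\doteq\min y^{-1}(x)$ is increasing, hence Borel. Let $N$ consist of the points $x$ with $p(a(x))=0$ and of the countably many $x$ for which $y^{-1}(x)$ is a nondegenerate interval. On these intervals $p=0$ a.e., and outside them $a(y(\alpha))=\alpha$. Hence $y^{-1}(N)=\{p=0\}$ up to a null set, and $N$ has Lebesgue measure $\int_{y^{-1}(N)}p^2=0$.

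Set $g\doteq(q/p)\circ a$ outside $N$ and $g\doteq0$ on $N$. Then $g(y)\,p=q\,{\bf 1}_{\{p\ne0\}}$ a.e. Multiplying the first identity in (\ref{push}) by $g$ and by $g^2$ gives
$$g\,dx=y_\#(pq\,d\alpha),\qquad g^2\,dx=y_\#\big(q^2\,{\bf 1}_{\{p\ne0\}}\,d\alpha\big).$$
The rest of $\mu\doteq y_\#(q^2d\alpha)$ is carried by $N$, so it is singular. All these measures vanish on $(-\infty,c)$. Thus $u(x)\doteq\int_0^xg$ and $\mu$ form the required pair, which is clearly determined by (\ref{push}). Finally $u(y(\alpha))=\int_{\{y\le y(\alpha)\}}pq=U(\alpha)$, since $p=0$ a.e.\ on each level set of $y$. \QED

\begin{Lemma}\label{L2}
Every $(u,\mu)\in\D$ is represented by a normalized lift.
\end{Lemma}

\pf Let $\nu\doteq dx+\mu$. Take a Borel version of $\theta\doteq\arctan u_x$ that vanishes for $x<0$ and equals $\pi/2$ on a null set carrying $\mu^s$. Then
$$\cos^2\theta\;\nu=dx,\qquad \cos\theta\sin\theta\;\nu=u_x\,dx,\qquad\sin^2\theta\;\nu=\mu .$$
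The nondecreasing function $z(\alpha)\doteq\min\{x\,;\ x+\mu((-\infty,x])\ge\alpha\}$ satisfies $z_\#d\alpha=\nu$, and $z(\alpha)=\alpha$ for $\alpha\le0$. Put $c=0$, $p=\cos\theta(z)$ and $q=\sin\theta(z)$. Then $p^2+q^2=1$, and (\ref{push}) holds with $z$ in place of $y$. For $\alpha\ge0$ we have
$$\{0\le z<z(\alpha)\}\subseteq[0,\alpha]\subseteq\{0\le z\le z(\alpha)\},$$
and both outer sets have measure $z(\alpha)$ with respect to $p^2d\alpha$. Hence $y=z$. \QED

\begin{Lemma}\label{L3}
Let two lifts represent $(u,\mu)$ and $(\tilde u,\tilde\mu)$, and suppose that $y(\alpha)+H(\alpha)=\tilde y(\beta)+\tilde H(\beta)$. Then the number $\delta\doteq|y(\alpha)-\tilde y(\beta)|=|H(\alpha)-\tilde H(\beta)|$ satisfies $\min\{\delta,\delta^2\}\le d(\mu,\tilde\mu)$.
\end{Lemma}

\pf By symmetry, assume $\tilde y(\beta)=y(\alpha)+\delta$ with $\delta>0$. Let $\varphi$ be $1$ up to $y(\alpha)$, $0$ from $\tilde y(\beta)$ on, and affine in between. By (\ref{push}), $\int\varphi\,d\mu\ge H(\alpha)$ and $\int\varphi\,d\tilde\mu\le\tilde H(\beta)=H(\alpha)-\delta$. Now use $\min\{1,\delta\}\,\varphi$ in the definition of $d$. \QED

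\section{The conservative semigroup}

Let $d_M$ be defined like $d$, using only test functions that are constant on $[M,\infty)$. It coincides with $d$ on measures supported in $[0,M]$.

\begin{Theorem}[Bressan, Zhang and Zheng]\label{main}
Let $f$ satisfy (\ref{flux}). There is a semigroup $S:\D\times\R_+\to\D$ whose trajectories $(u(t),\mu_{(t)})=S_t(\bar u,\bar\mu)$ have the following properties.

\smallskip\noindent
(i) The function $u$ solves (\ref{eq})--(\ref{data}) in the sense of Definition \ref{sol}.

\smallskip\noindent
(ii) The measures $\mu_{(t)}$ satisfy (\ref{transport}) with $\mu_{(0)}=\bar\mu$, and $f''(u(t))\,\mu^s_{(t)}=0$ for a.e.\ $t$.

\smallskip\noindent
(iii) For every $M>0$ there is a constant $C$, depending only on $M$, $f$ and $E\doteq\bar\mu(\R_+)$, such that for all $s,t\ge0$
$$\int_0^M|u(t,x)-u(s,x)|\,dx\le C|t-s|,\qquad d_M(\mu_{(t)},\mu_{(s)})\le C|t-s| .$$

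\noindent
(iv) Let $(\bar u^n,\bar\mu^n)\in\D$, with $\bar u^n\to\bar u$ uniformly on bounded sets and $d(\bar\mu^n,\bar\mu)\to0$. Then $u^n\to u$ uniformly for $(t,x)$ in bounded sets, and $d(\mu^n_{(t)},\mu_{(t)})\to0$ for every $t$.
\end{Theorem}

In \cite{BZZ} the second estimate in (iii) is printed with $d$, and with a constant depending on $M$. It has to be read locally, as above: Remark 1 below shows that it is false otherwise.

\medskip
\pf In Steps 1--4 we start from an arbitrary lift $(c,\bar p,q)$ of $(\bar u,\bar\mu)$. One exists by Lemma \ref{L2}, and $\int q^2=E$.

\step{1. The differential equation.} Consider the problem
\begin{equation}\label{ode}
p_t=\frac12f''(U)\,q,\qquad U(t,\alpha)=\int_0^\alpha p(t,\cdot)\,q,\qquad p(0)=\bar p .
\end{equation}
By the Cauchy--Schwarz inequality, the right-hand side is a Lipschitz map of $p\in L^2([0,A])$ into the same space, with constant $LE/2$ for every $A$. Picard's theorem gives a unique global $C^1$ solution, and the solutions for different $A$ agree. In particular $U$ is continuous. We use the representative
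$$p(t,\alpha)=\bar p(\alpha)+\frac{q(\alpha)}2\int_0^tf''(U(s,\alpha))\,ds,\qquad\alpha\in\R,$$
which is $C^1$ in $t$ for every $\alpha$. Define $y(t,\cdot)$ and $H$ by (\ref{yUH}) from the triple
\begin{equation}\label{triple}
\big(c+f'(0)\,t,\ p(t),\ q\big).
\end{equation}
Since $(p^2)_t=f''(U)U_\alpha$ and $(pq)_t=\frac12f''(U)q^2$, integration in $\alpha$ gives
\begin{equation}\label{lag}
y_t=f'(U),\qquad U_t=\frac12\int_{-\infty}^\alpha f''(U)\,dH .
\end{equation}
For $\alpha\ge0$ we have $U^2\le Ey$, and $f'$ grows at most quadratically. Hence $|y_t|\le K(1+y)$ with $K=K(f,E)$, and $1+y(t,\alpha)\ge e^{-Kt}(1+y(0,\alpha))$. Therefore
\begin{equation}\label{proper}
y(t,\alpha)\to\infty\quad\hbox{as }\alpha\to\infty,\quad\hbox{uniformly for bounded }t .
\end{equation}
So (\ref{triple}) is a lift for every $t\ge0$. By Lemma \ref{L1} it represents a pair $(u(t),\mu_{(t)})\in\D$ of total energy $E$. We call this the trajectory {\it generated} by $(c,\bar p,q)$. Since $\int u_x^2\,dx\le E$,
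\begin{equation}\label{holder}
|u(t,x)-u(t,x')|\le\sqrt{E|x-x'|},\qquad |u(t,x)|\le\sqrt{EM}\quad\hbox{for }x\le M .
\end{equation}

\step{2. The energy.} For $\phi\in C^1_c(\R^2)$ we have $\int\phi\,d\mu_{(t)}=\int\phi(t,y)\,q^2d\alpha$. By (\ref{proper}), only a bounded set of labels contributes on a bounded time interval. Differentiating under the integral, with $y_t=f'(u(t,y))$, we obtain (\ref{transport}).

For fixed $\alpha$, the zeros of $t\mapsto p(t,\alpha)$ at which $p_t\ne0$ are isolated, hence countable. By Fubini's theorem, for a.e.\ $t$ we have $f''(U)q=2p_t=0$ a.e.\ on $\{p(t,\cdot)=0\}$. At these times (\ref{sing}) gives
$$\int|f''(u)|\,d\mu^s_{(t)}=\int_{\{p=0\}}|f''(U)|\,q^2\,d\alpha=0 .$$
This proves (ii).

\step{3. The equation for $u$.} Let $\psi\in C_c((0,M))$ and $\Psi(x)\doteq\int_x^\infty\psi$. Then
$$\int\psi\,u\,dx=\int\Psi\,u_x\,dx=\int\Psi(y)\,pq\,d\alpha .$$
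As in Step 2, the last integral is a $C^1$ function of $t$. By (\ref{ode}), (\ref{lag}), (\ref{push}) and Fubini's theorem, its derivative is
$$\int\Big[-\psi(y)f'(U)\,pq+\frac12\Psi(y)f''(U)\,q^2\Big]d\alpha=\int\psi\,G(t)\,dx,$$
where
$$G(t,x)\doteq-f'(u)u_x+\frac12\int_{[0,x]}f''(u)\,d\mu_{(t)} .$$
By (\ref{holder}) and the energy bound, $\|G(t)\|_{L^2([0,M])}\le C_0$ with $C_0=C_0(M,f,E)$. The functions $\psi$ are dense in $L^2([0,M])$, so $t\mapsto G(t)$ is weakly continuous, hence locally Bochner integrable, and
\begin{equation}\label{bochner}
u(t)-u(s)=\int_s^tG(\tau)\,d\tau\qquad\hbox{in }L^2([0,M]).
\end{equation}
Thus $t\mapsto u(t)$ is Lipschitz in $L^2([0,M])$, with derivative $G(t)$ for a.e.\ $t$. By Step 2, $f''(u)\,d\mu_{(t)}=f''(u)u_x^2\,dx$ for a.e.\ $t$. This gives (\ref{eq}).

\step{4. Continuity in time.} Let $w=u(t)-u(s)$. By (\ref{bochner}), $\|w\|_{L^2([0,M])}\le C_0|t-s|$, which implies the first estimate in (iii). For $x\in[0,M]$ it also gives
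$$w(x)^2=2\int_0^xw\,w_x\le4\sqrt E\,C_0|t-s| .$$
With (\ref{holder}), this shows that $u$ is locally H\"older continuous with exponent $1/2$, and (i) is proved.

Next, $|U|\le\sqrt{EM}$ wherever $y\le M$. So $y_M\doteq\min\{y,M\}$ is Lipschitz in $t$ with constant $C_1\doteq\max_{|v|\le\sqrt{EM}}|f'(v)|$. The test functions for $d_M$ satisfy $\varphi(y)=\varphi(y_M)$, and hence
$$d_M(\mu_{(t)},\mu_{(s)})\le\int|y_M(t,\alpha)-y_M(s,\alpha)|\,dH\le EC_1|t-s| .$$
This proves (iii).

\step{5. Continuous dependence.} Take $(\bar u^n,\bar\mu^n)$ as in (iv). Let $(u^n,\mu^n)$ be the trajectories generated by normalized lifts of these data, with functions $\hat y^n,\hat U^n,\hat H^n$. The lift of $(\bar u,\bar\mu)$ is still arbitrary. We match the labels by setting
$$\kappa(\alpha)\doteq y(0,\alpha)+H(\alpha),\qquad (y^n,U^n,H^n)(t,\alpha)\doteq(\hat y^n,\hat U^n,\hat H^n)(t,\kappa(\alpha)).$$
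The map $\kappa:\R\to\R$ is continuous, nondecreasing and onto. Such a substitution preserves Stieltjes integrals, whether or not it is invertible. Hence $(y^n,U^n,H^n)$ satisfies (\ref{lag}), and
$$u^n(t,y^n)=U^n,\qquad\mu^n_{(t)}=y^n(t)_\#\,dH^n .$$
By normalization, $y^n(0,\cdot)+H^n=\kappa=y(0,\cdot)+H$. Lemma \ref{L3} therefore gives
$$\delta_n\doteq\sup_\R|y^n(0,\cdot)-y(0,\cdot)|=\sup_\R|H^n-H|\ \to\ 0 .$$

Fix $T>0$ and $A>c$, and write $\|\cdot\|$ for the maximum norm on $[-A,A]$. Both $H^n$ and $H$ vanish for $\alpha\le-A$. For continuous $g^n,g$ and $|\alpha|\le A$, integration by parts in $\int g\,d(H^n-H)$ yields
\begin{equation}\label{parts}
\Big|\int_{-A}^\alpha g^n\,dH^n-\int_{-A}^\alpha g\,dH\Big|\le(E+\delta_n)\|g^n-g\|+\delta_n\big(\|g\|+{\rm Var}_{[-A,A]}\,g\big).
\end{equation}
Apply this with $g^n=f''(U^n)$ and $g=f''(U)$. The variation of $g$ is at most $L\int_0^A|pq|\le L\sqrt{E\,y(t,A)}$, which is bounded for $t\le T$. By (\ref{lag}), the function $m_n(t)\doteq\|U^n(t)-U(t)\|$ satisfies
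$$m_n(t)\le m_n(0)+C'\int_0^t\big(m_n(s)+\delta_n\big)\,ds,\qquad t\le T,$$
with $C'$ independent of $n$. Moreover $m_n(0)=\|\bar u^n(y^n(0,\cdot))-\bar u(y(0,\cdot))\|\to0$. By Gronwall's lemma, $U^n\to U$ uniformly on $[0,T]\times[-A,A]$. By the first equation in (\ref{lag}), also $y^n\to y$ uniformly there.

Given $M$, by (\ref{proper}) we can take $A$ so large that, for $t\le T$, every $x\in[0,M]$ equals $y(t,\alpha)$ for some $|\alpha|\le A$. Then (\ref{holder}) for $u^n$ gives
$$|u^n(t,x)-u(t,x)|\le\sqrt{(E+\delta_n)\,\|y^n(t)-y(t)\|}+m_n(t),$$
which tends to zero uniformly on $[0,T]\times[0,M]$.

For the measures, apply (\ref{parts}) with $g^n=\varphi(y^n)$ and $g=\varphi(y)$, where $|\varphi|\le1$ and ${\rm Lip}\,\varphi\le1$. The variation of $g$ is at most $y(t,A)-y(t,-A)$, so the right-hand side tends to zero uniformly in $\varphi$. The labels $\alpha>A$ carry mass $E-H(A)$ for $dH$, and at most $2\delta_n$ more for $dH^n$. Hence
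$$\limsup_{n\to\infty}\,d(\mu^n_{(t)},\mu_{(t)})\le2\,(E-H(A)).$$
Letting $A\to\infty$, we obtain the convergence asserted in (iv).

\step{6. The semigroup property.} Apply Step 5 to the constant sequence $(\bar u^n,\bar\mu^n)=(\bar u,\bar\mu)$, with one fixed normalized lift. It shows that all lifts of $(\bar u,\bar\mu)$ generate the same trajectory. We call it $S_t(\bar u,\bar\mu)$; it satisfies (i)--(iv). The triple (\ref{triple}) at time $s$ is a lift of $S_s(\bar u,\bar\mu)$. Since (\ref{ode}) is autonomous, after a further time $t$ this lift becomes the triple at time $s+t$. Hence $S_tS_s=S_{t+s}$, and $S_0$ is the identity. \QED

\step{Remark 1.} One cannot replace $d_M$ by $d$ in (iii) and keep the stated dependence of $C$. Take $f(u)=u^2/2$, $\bar u(x)=\min\{x/n,\,n\}$, and let $\bar\mu$ be $\bar u_x^2\,dx$ plus a unit mass at $n^2+1$. Then $E=2$ for every $n$. Choose a smooth test function $\varphi$ for $d$, supported in $[n^2,n^2+2]$, with $\varphi'(n^2+1)=1$. By (\ref{transport}), the derivative of $\int\varphi\,d\mu_{(t)}$ at $t=0$ equals $n$, which would force $C\ge n$.

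If $\bar u$ is bounded, in particular if $\bar\mu$ has compact support, the estimate does hold with $d$ for $s,t\le T$, with a constant depending on $f$, $E$, $T$ and $\sup|\bar u|$. Indeed, (\ref{lag}) and Gronwall's lemma then bound $U$, and hence $y_t$, on $[0,T]\times\R$, while $d(\mu_{(t)},\mu_{(s)})\le\int|y(t)-y(s)|\,dH$.

\step{Remark 2.} The sign of $t$ matters only in keeping $c+f'(0)t\ge0$. If $f'(0)=0$, the same proof gives a group on $\D$. If $f'(0)>0$ and $t>0$, then $S_t$ is not onto, since every state in its range vanishes on $[0,f'(0)t)$.

\section{Characterization of the trajectories}

For the quadratic flux on the line, uniqueness was proved by Grunert and Holden \cite{GH} and by Gao, Liu and Wong \cite{GLW}. For general smooth fluxes, \cite{ACHS} notes that the method of characteristics applies, and omits the proof. The argument below combines the comparison with straight lines from \cite{GLW,GL}, the averaging along characteristics of Dafermos \cite{Da}, and the energy variable of \cite{BZZ}.

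\begin{Theorem}\label{unique}
Let $f$ satisfy (\ref{flux}), and let $t\mapsto(u(t),\mu_{(t)})\in\D$ have properties (i) and (ii) of Theorem \ref{main}. Then $(u(t),\mu_{(t)})=S_t(\bar u,\bar\mu)$ for all $t\ge0$.
\end{Theorem}

\pf By (\ref{transport}), $t\mapsto\int\varphi\,d\mu_{(t)}$ is continuous for $\varphi\in C^1_c(\R)$. In particular $F(t,x)\doteq\mu_{(t)}((-\infty,x])$ is locally bounded. For $\xi>0$ set
$$Y(t,\xi)\doteq\inf\{x\,;\ F(t,x)\ge\xi\}\in[0,\infty],\qquad V(t,\xi)\doteq u(t,Y(t,\xi))\quad\hbox{if }Y<\infty .$$
In the first two steps $\xi$ is fixed.

\step{1. The curve $Y$ is a characteristic.} Suppose $x_0=Y(t_0)<\infty$, and let $\lambda>f'(u(t_0,x_0))$. Then $f'(u)<\lambda$ near $(t_0,x_0)$. In (\ref{transport}) take $\phi=\chi(x-\lambda(t-t_0))$, where $\chi$ decreases smoothly from $1$ to $0$ on $[z,z+\varepsilon]$. This is allowed because there is no mass on $x<0$. For $(t,z)$ near $(t_0,x_0)$ and small $\varepsilon$, the integrand $(f'(u)-\lambda)\chi'$ is nonnegative. Letting $\varepsilon\to0$, we find that $F(t,z+\lambda(t-t_0))$ is nondecreasing in $t$ in this neighborhood. The choices $z=x_0$ and $z\uparrow x_0$ give, for $t$ near $t_0$,
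$$Y(t)\le x_0+\lambda(t-t_0)\ \ \hbox{if }t>t_0,\qquad Y(t)\ge x_0+\lambda(t-t_0)\ \ \hbox{if }t<t_0 .$$
For $\lambda<f'(u(t_0,x_0))$ the same argument gives the opposite inequalities. So $Y$ is finite on a relatively open set of times, and $Y_t=f'(V)$ there.

Since $V^2\le Y\mu_{(t)}([0,Y))\le\xi Y$, we have $|Y_t|\le K(1+Y)$. Thus $Y$ stays below some $R$ as $t$ approaches a finite endpoint $t_*$ of a component of that set. By the continuity noted above, $F(t_*,R+1)\ge\xi$, so $Y(t_*)$ is finite too. Hence $Y$ is finite for all times or for none. From now on we consider only those $\xi$ for which it is finite.

\step{2. The equation along $Y$.} Let $B(t,x)\doteq\frac12\int_0^xf''(u)u_x^2\,dx$. By Definition \ref{sol} and Step 1, the average of $u(t,\cdot)$ over $[Y,Y+\varepsilon]$ is locally absolutely continuous in $t$, and for a.e.\ $t$
$$\frac d{dt}\,\frac1\varepsilon\int_Y^{Y+\varepsilon}u\,dx=\frac1\varepsilon\int_Y^{Y+\varepsilon}B\,dx+\frac1\varepsilon\int_Y^{Y+\varepsilon}\big(f'(V)-f'(u)\big)u_x\,dx .$$
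On bounded time intervals, the last term is bounded in absolute value by
$$\frac C\varepsilon\Big(\int_Y^{Y+\varepsilon}|u_x|\,dx\Big)^2\le C\int_Y^{Y+\varepsilon}u_x^2\,dx,$$
which tends to zero boundedly as $\varepsilon\to0$. By dominated convergence, $V(t)=V(0)+\int_0^tB(s,Y(s))\,ds$.

\step{3. Conclusion.} The image of Lebesgue measure on $(0,\xi]$ under $Y(t,\cdot)$ is the restriction of $\mu_{(t)}$ to $[0,Y(t,\xi))$, plus part of its atom at $Y(t,\xi)$, if there is one. For a.e.\ $t$, the measure $f''(u)\mu_{(t)}$ equals $f''(u)u_x^2\,dx$ by (ii), and so has no atoms. Step 2 therefore reads
$$V(t,\xi)=V(0,\xi)+\frac12\int_0^t\!\int_0^\xi f''(V(s,\eta))\,d\eta\,ds .$$
The function $V$ is bounded on $[0,T]\times(0,\xi]$. By Gronwall's lemma, the initial data determine $V$. They then determine $Y$ by Step 1, and hence $\mu_{(t)}$. They also determine $u(t,\cdot)$ at the points $Y(t,\xi)$, which are dense in the support of $\mu_{(t)}$. Since $u(t,\cdot)$ is continuous, vanishes at $0$, and is locally constant outside this support, it is determined everywhere. As $S_t(\bar u,\bar\mu)$ also satisfies (i) and (ii), the two solutions coincide. \QED

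\end{document}
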